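\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\nuref}{\nu_{\rm ref}}
\newcommand{\Vint}{V_{\rm int}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\var}{var}
\renewcommand{\Re}{\operatorname{Re}}
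\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Norton and Th\'evenin ensembles]{Equivalence and inequivalence of the Norton and Th\'evenin ensembles for Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady states of Langevin dynamics driven at constant force (Th\'evenin ensemble) and at constant flux (Norton ensemble) are compared for large systems of interacting periodic variables. It is proven that the two ensembles give the same transport coefficient in the thermodynamic limit whenever the Gibbs measure satisfies a uniform logarithmic Sobolev inequality. Under a mixing condition on the constant-force dynamics alone, which holds for weakly coupled lattices at any friction and temperature, the full nonlinear steady states are shown to be equivalent in a range of forcings independent of the system size. Finally, equivalence is shown to fail far from equilibrium: independent particles in a cosine potential synchronize when their mean velocity is fixed, although their response to a constant force is strictly increasing.
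\end{abstract}

\maketitle

\section{Introduction}

The response of a large system to a steady force is a basic object of nonequilibrium statistical physics. Given a smooth potential $V$ on $\T^N$, with $\T=\R/2\pi\mathbb{Z}$, it is usually measured by running the Langevin dynamics
\begin{equation}\label{eq:thevenin}
\left\{\begin{aligned}
dq_t&=p_t\,dt,\\
dp_t&=\left(-\nabla V(q_t)+\eta\one-\gamma p_t\right)dt+\sigma\,dW_t.
\end{aligned}\right.
\end{equation}
Here $\one=(1,\dots,1)$, $\eta$ is the force, $\gamma>0$ the friction, $\beta>0$ the inverse temperature, $\sigma^2=2\gamma/\beta$, and $W_t$ is a standard Wiener process. We write $\bar a=N^{-1}\sum_i a_i$ for the mean of a vector and $\mu_\eta$ for the invariant measure of~\eqref{eq:thevenin}. The quantities of interest are the flux and the mobility,
\[
J(\eta)=\int\bar p\,d\mu_\eta,\qquad \alpha_N=\lim_{\eta\to0}\frac{J(\eta)}{\eta}.
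\]
This setting covers several classical situations:
\begin{itemize}
\item For chains or lattices of rotors with an on-site potential, as in models of sliding friction, $J$ is the force--velocity characteristic.
\item For arrays of Josephson junctions, $\eta$ is the bias current and $\bar p$ the voltage per junction.
\item A ``color'' force $\eta c_i$ with $c_i=\pm1$ reduces to~\eqref{eq:thevenin} by the change of variables $q_i\mapsto c_iq_i$.
\end{itemize}

One may instead prescribe the flux and measure the force which sustains it. This leads to
\begin{equation}\label{eq:norton}
\left\{\begin{aligned}
dq_t&=p_t\,dt,\\
dp_t&=\left(-\nabla V(q_t)-\gamma p_t\right)dt+\sigma\,dW_t+\one\,d\Lambda_t,\qquad \bar p_t=r.
\end{aligned}\right.
\end{equation}
The constraint determines the multiplier as $d\Lambda_t=\lambda(q_t)\,dt-\sigma\,d\overline W_t$, where
\[
\lambda=\gamma r+G,\qquad G=\frac1N\sum_{i=1}^N\partial_iV.
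\]
If $\mu^*_r$ is the invariant measure of~\eqref{eq:norton}, the mean force and the associated mobility are
\[
F(r)=\int\lambda\,d\mu_r^*,\qquad \alpha_N^*=\lim_{r\to0}\frac{r}{F(r)}.
\]
By analogy with electrical circuits, $\mu_\eta$ is called the Th\'evenin ensemble and $\mu_r^*$ the Norton ensemble. The problem is to decide whether they are equivalent as $N\to\infty$. There are two questions: whether $\alpha_N^*-\alpha_N\to0$, and whether $\mu^*_r$ and $\mu_\eta$ give the same averages when $r=J(\eta)$ is not infinitesimal.

Constant-flux dynamics were introduced for deterministic systems in~\cite{EHFML83,EM85}, and Evans gave a formal argument for the equivalence~\cite{E93}. The stochastic version~\eqref{eq:norton} is due to Blassel and Stoltz~\cite{BS24}; see also the review~\cite{Review26}. They observed numerically that the two responses agree well beyond the linear regime. They left open the existence and uniqueness of $\mu_r^*$, its linear response, and the equivalence itself. The closest mathematical work we know is that announced by Darshan and Stoltz~\cite{DS25}, which treats mean-field particles with elliptic noise by propagation of chaos. The problem is also an instance of Gallavotti's conjecture on the equivalence of nonequilibrium ensembles~\cite{G05}. Rigorous results on the equivalence of thermostats either assume ergodic properties of the infinite system~\cite{R00} or concern bounded times~\cite{GP10}. To our knowledge, neither question has been answered for a system with short-range interactions.

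The difficulty is that the limit $t\to\infty$ is taken before $N\to\infty$. The constraint acts as a feedback of order one on every particle, and its stability does not follow from mixing properties of~\eqref{eq:thevenin}. We show that near equilibrium the feedback is stable, because a system at equilibrium dissipates energy at every frequency. Far from equilibrium it can be unstable.

\begin{remark}
Our positive results require relaxation that is uniform in $N$. They apply to lattice systems, but not to the fluids simulated in~\cite{BS24}, whose conserved density relaxes diffusively. For such fluids the problem remains open.
\end{remark}

The results are stated in Sec.~\ref{sec:results}. We prove the equality of the transport coefficients (Sec.~\ref{sec:lin}), then the equivalence of the nonlinear steady states near equilibrium (Sec.~\ref{sec:nonlin}), and finally give a counterexample to equivalence in general (Sec.~\ref{sec:counter}). The proofs occupy Secs.~\ref{sec:proof1} to~\ref{sec:proofprop}.

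\section{Set-up and main results}\label{sec:results}

Let $N\geq2$ and $x=(q,p)$. We set $\Pi a=a-\bar a\one$, $D_q=\one\cdot\nabla_q$ and $D_p=\one\cdot\nabla_p$, and write $\mu(f)$ for $\int f\,d\mu$. The generator of~\eqref{eq:thevenin} is $\cL+\eta D_p$ and its semigroup is $P_t^\eta$. At equilibrium we write $P_t=P^0_t$ and $\nu=\mu_0\propto\rme^{-\beta(V+|p|^2/2)}$.

In the variable $v=p-r\one$, the Norton dynamics reads
\begin{equation}\label{eq:nortonv}
dq_t=(r\one+v_t)\,dt,\qquad dv_t=-\left(\Pi\nabla V(q_t)+\gamma v_t\right)dt+\sigma\Pi\,dW_t,
\end{equation}
on $\cX=\T^N\times\one^\perp$. Its semigroup is $S^r_t$, with $S_t=S^0_t$, and its generator is that of $S_t$ plus $rD_q$. The angle $\theta=\sum_iq_i\in\T$ rotates at the constant speed $Nr$. Each of its level sets $\cX_\theta$ is the phase space of a flat torus of dimension $N-1$. For $r=0$, \eqref{eq:nortonv} is an equilibrium Langevin dynamics on each fiber $\cX_\theta$, with Gibbs measure $\nu_\theta$. Let $\rme^{-\beta A(\theta)}$ be the partition function of $\nu_\theta$, and define
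\[
\nuref=\int_\T\nu_\theta\,\frac{d\theta}{2\pi}\ \propto\ \rme^{-\beta\left(V(q)-A(\theta)+|v|^2/2\right)}\,dq\,dv.
\]
Translating a fiber along $\one$ shows that $A'(\theta)=\nu_\theta(G)$. We check in Sec.~\ref{sec:proof1} that $\mu_\eta$ exists and is unique, and that the same holds for $\mu^*_r$ when $r\neq0$. We set $\mu_0^*=\nuref$.

The size of a potential is measured by
\[
\|V\|=\max_i\Big(\|\partial_iV\|_\infty+\sum_j\|\partial_i\partial_jV\|_\infty+\sum_{j,l}\|\partial_i\partial_j\partial_lV\|_\infty\Big).
\]
This is bounded in $N$ for finite-range interactions on graphs of bounded degree, and also for mean-field interactions.

\begin{assumption}\label{ass:lsi}
One has $\|V\|\leq M$, and the probability measure proportional to $\rme^{-\beta V}$ satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\leq R\,\E|\nabla f|^2$.
\end{assumption}

For finite-range lattice models, this holds uniformly in $N$ under the Dobrushin--Shlosman mixing condition~\cite{SZ92}. It therefore holds at high temperature in any dimension, and at all temperatures and couplings for chains. Unless stated otherwise, $C,c,\kappa,a$ denote positive constants that depend only on $\beta$, $\gamma$ and the constants in the assumptions, and never on $N$. They may change from line to line.

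\subsection{Equality of the transport coefficients}\label{sec:lin}

\begin{theorem}\label{thm:lin}
Under Assumption~\ref{ass:lsi}, the limits $\alpha_N$ and $\alpha_N^*$ exist, and
\[
|\alpha_N-\alpha_N^*|\leq CN^{-a}.
\]
Moreover $c\leq\alpha_N^*\leq1/\gamma$ and, for $0<|\eta|,|r|\leq1$,
\begin{equation}\label{eq:unif_lin}
\left|\frac{J(\eta)}{\eta}-\alpha_N\right|\leq C|\eta|^a,\qquad
\left|\frac{F(r)}{r}-\frac1{\alpha_N^*}\right|\leq C|r|^a.
\end{equation}
With $\widetilde G=G-A'(\theta)$, the Norton mobility is given by the Green--Kubo formula
\begin{equation}\label{eq:GK}
\frac1{\alpha_N^*}=\gamma+\beta N\int_0^\infty\nuref\big(\widetilde G\,S_t\widetilde G\big)\,dt.
\end{equation}
\end{theorem}

The proof is in Sec.~\ref{sec:proof1}. Since~\eqref{eq:unif_lin} is uniform in $N$, the two methods agree whichever of the limits of large size and small forcing is taken first. The proof compares $\mu_r^*$ with the non-invariant measure $\nuref$, which is Gibbsian on each fiber and has a modified marginal. Reference measures of this form were used by Stoltz and Vanden-Eijnden~\cite{SVE18} to study temperature-accelerated dynamics in fixed dimension. To obtain bounds uniform in $N$, we work with transport distances rather than $L^2$ norms.

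\subsection{Equivalence of the nonlinear steady states}\label{sec:nonlin}

For a $C^1$ function $\Phi$ on $\T^N\times\R^N$, let $\Lip(\Phi)=\max_i\sup|\nabla_i\Phi|$, where $\nabla_i=(\partial_{q_i},\partial_{p_i})$. The next assumption concerns only the constant-force dynamics.

\begin{assumption}\label{ass:mix}
There are $C,\kappa>0$ such that $\Lip(P^\eta_t\Phi)\leq C\rme^{-\kappa t}\Lip(\Phi)$ for all $\Phi$, all $t\geq0$ and all $|\eta|\leq1$.
\end{assumption}

Both assumptions hold for weakly coupled systems, as shown in Sec.~\ref{sec:proofprop}.

\begin{proposition}\label{prop:weak}
For any $\beta,\gamma>0$ and any smooth $U:\T\to\R$, there is $\eps_*>0$ with the following property. If $V=\sum_iU(q_i)+\Vint$ with $\|\Vint\|\leq\eps_*$, then Assumptions~\ref{ass:lsi} and~\ref{ass:mix} hold with constants independent of $N$, and the latter holds uniformly in $\eta\in\R$.
\end{proposition}

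\begin{theorem}\label{thm:nonlin}
Under Assumptions~\ref{ass:lsi} and~\ref{ass:mix}, there is $\eta_*>0$ independent of $N$ such that, for $|\eta|\leq\eta_*$ and $r=J(\eta)$,
\[
\int(\lambda-\eta)^2\,d\mu_r^*\leq\frac CN,\qquad
\int\left|\Phi(q,r\one+v)-\mu_\eta(\Phi)\right|^2d\mu_r^*\leq CN\Lip(\Phi)^2
\]
for every $\Phi$. If $\|V\|$ is below a threshold depending only on $\beta$ and $\gamma$, the same bounds hold for all $\eta\in\R$.
\end{theorem}

The proof is in Sec.~\ref{sec:proof2}. In particular $F(J(\eta))=\eta+\rO(N^{-1/2})$, so the two response curves are asymptotically inverse to each other. Spatial averages of local observables have $\Lip(\Phi)=\rO(1/N)$. For translation-invariant models, the expectations of a local Lipschitz observable in the two ensembles therefore differ by $\rO(N^{-1/2})$.

\subsection{Failure of equivalence far from equilibrium}\label{sec:counter}

The restriction on $\eta$ in Theorem~\ref{thm:nonlin} cannot be removed, even without interactions. Let $Z=N^{-1}\sum_j\rme^{\ri q_j}$. In the next statement all constants are universal, except those in the two assumptions.

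\begin{theorem}\label{thm:counter}
Let $\gamma=1$, $V=-\eps\sum_j\cos q_j$ and $\beta=16/\eps^2$. The following holds for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(i)] Assumptions~\ref{ass:lsi} and~\ref{ass:mix} hold, the latter for all $\eta\in\R$. The function $J$ does not depend on $N$, and $J'>0$ on $\R$. The solution of $J(\eta)=1$ satisfies
\[
\eta=1+\frac{\eps^2}4+\rO(\eps^3),\qquad \mu_\eta(|Z|^2)\leq C\eps^2+\frac1N.
\]
\item[(ii)] For $r=1$ and $N\geq1/\eps$,
\[
\mu_1^*(|Z|<c)\leq\frac C\eps\,\rme^{-cN},\qquad F(1)=1+\frac{\eps^2}4\left(1-\mu_1^*(|Z|^2)\right)+\rO(\eps^3).
\]
\end{enumerate}
Moreover, $\eta-F(1)\geq c\eps^2$ and $\var_{\mu_1^*}(\lambda)\geq c\eps^2$ for all sufficiently large $N$.
\end{theorem}

Thus the Norton ensemble has long-range order, its forcing does not concentrate, and it sustains the same flux with a smaller mean force. The proof is in Sec.~\ref{sec:proof3}. After averaging, the constraint acts as an attractive coupling of Sakaguchi--Kuramoto type~\cite{SK86}. This mechanism is known for Josephson junctions sharing a load~\cite{HBW88,WS95}. The additional work here is to exclude the unsynchronized state from the invariant measure of the noisy finite system.

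\section{Proof of Theorem~\ref{thm:lin}}\label{sec:proof1}

We denote by $H$ the relative entropy and by $\cW$ the quadratic Wasserstein distance. We use the following standard facts~\cite{BGL14}. A logarithmic Sobolev inequality passes to marginals, to products with Gaussians, and to bounded perturbations of the density. It implies the Poincar\'e inequality and Talagrand's inequality $\cW^2\leq CH$~\cite{OV00}. The Wiener measure satisfies these two inequalities for the Cameron--Martin norm~\cite{DGW04}.

The Hessian of $V$ has norm at most $M$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. Consider two solutions driven by the same noise, starting at distance $d$, with force fields that differ by at most $b$. By Gronwall's lemma, they are at distance at most $C\rme^{Ct}(d+b)$ at time $t$. We refer to this as synchronous coupling. Likewise, the solution at time $t$ is a $C\rme^{Ct}$-Lipschitz function of the noise in the Cameron--Martin norm.

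The first lemma is known~\cite{V09,GW12,GM21}. We recall its proof in Sec.~\ref{sec:prooflangevin}, since we need it on general flat tori with constants free of the dimension.

\begin{lemma}\label{lem:langevin}
Consider a Langevin dynamics on a flat torus of any dimension, with a possibly time-dependent force which is $M$-Lipschitz in $q$.
\begin{enumerate}
\item[(i)] The laws at time $1$ starting from $x$ and $x'$ are equivalent. Their $\chi^2$ divergence is at most $\rme^{C|x-x'|^2}-1$, and their relative entropy is at most $C|x-x'|^2$.
\item[(ii)] Suppose that the force is $-\nabla V$ and that the Gibbs measure $\nu$ satisfies a logarithmic Sobolev inequality. Then, for probability measures $\fm$ and centered functions $\varphi$,
\[
\cW(\fm P_t,\nu)\leq C\rme^{-\kappa t}\,\cW(\fm,\nu),\qquad \|P_t\varphi\|_{L^2(\nu)}\leq C\rme^{-\kappa t}\|\varphi\|_{L^2(\nu)}.
\]
\end{enumerate}
\end{lemma}

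In both dynamics, the velocity is the sum of an exponentially decaying term, a bounded term and a Gaussian term. Invariant measures therefore exist and have Gaussian tails. Part~(i) gives the uniqueness of $\mu_\eta$.

For $r\neq0$, the angle $\theta$ is uniform under any invariant measure of~\eqref{eq:nortonv}. The conditional law on almost every fiber is invariant for $S^r_t$ when $t$ is a multiple of $2\pi/(N|r|)$. Now $(q_t-rt\one,v_t)$ is a Langevin dynamics on a fixed fiber, with potential $V(\cdot+rt\one)$. By part~(i), the transition probabilities on a fiber are equivalent for $t\geq1$. Hence the conditional laws, and $\mu_r^*$, are unique.

\begin{lemma}\label{lem:fiber}
The measures $\nu_\theta$ satisfy a logarithmic Sobolev inequality with a constant independent of $\theta$ and $N$. Viewed as measures on $\T^N\times\R^N$, they satisfy $\cW(\nu_\theta,\nu)\leq C$.
\end{lemma}

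\begin{proof}
Fix $i$ and parametrize the positions in the fiber by $(q_j)_{j\neq i}$. Since $V$ oscillates by at most $\pi M$ in $q_i$, the law of these coordinates under $\nu_\theta$ has a density with respect to their law under $\nu$ which is bounded above and below. For functions $f$ of the positions, this gives
\[
\operatorname{Ent}_{\nu_\theta}(f^2)\leq C\,\nu_\theta\Big(\sum_j|\partial_jf-\partial_if|^2\Big).
\]
Averaging over $i$ turns the sum into $2|\Pi\nabla f|^2$, which proves the first claim.

The density bound and Talagrand's inequality show that the two laws of $(q_j)_{j\neq i}$ are at distance at most $C$. The coordinate $q_i$ adds at most $\pi$ to this distance, and the velocity along $\one$ adds at most $\beta^{-1/2}$.
\end{proof}

For a probability measure $\fm$ on $\cX$ with conditional laws $\fm_\theta$, set
\[
d(\fm)^2=\int\cW(\fm_\theta,\nu_\theta)^2\,d\fm,
\]
where $\cW$ is computed with the metric of the fiber. This metric dominates the ambient one, so $\cW(\fm,\nu)\leq d(\fm)+C$. By Lemmas~\ref{lem:langevin} and~\ref{lem:fiber}, $d(\fm S_t)\leq C\rme^{-\kappa t}d(\fm)$.

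\begin{lemma}\label{lem:apriori}
There is $\tau>0$, independent of $N$ and $r$, such that
\begin{equation}\label{eq:contraction}
d(\fm S^r_\tau)\leq\tfrac12d(\fm)+C|r|\sqrt N.
\end{equation}
Moreover $d(\mu_r^*)\leq C|r|\sqrt N$ and $\cW(\mu_\eta,\nu)\leq C|\eta|\sqrt N$.
\end{lemma}

\begin{proof}
Choose $\tau$ so that $C\rme^{-\kappa\tau}\leq1/2$ in Lemma~\ref{lem:langevin}(ii), both on the fibers and on the full space. Start from $\fm_\theta$. By synchronous coupling, $(q_\tau-r\tau\one,v_\tau)$ is within $C|r|\sqrt N$ of the solution with $r=0$. The law of the latter is within $\frac12\cW(\fm_\theta,\nu_\theta)$ of $\nu_\theta$.

The translate of $\nu_{\theta+Nr\tau}$ by $-r\tau\one$ is the Gibbs measure of $V(\cdot+r\tau\one)$ on $\cX_\theta$. Its Fisher information relative to $\nu_\theta$ is at most $Cr^2N$, so it is within $C|r|\sqrt N$ of $\nu_\theta$. This proves~\eqref{eq:contraction}.

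Taking $\fm=\mu_r^*$ gives the bound on $d(\mu_r^*)$. The bound on $\mu_\eta$ follows in the same way from $\cW(\fm P^\eta_\tau,\nu)\leq\frac12\cW(\fm,\nu)+C|\eta|\sqrt N$.
\end{proof}

We next introduce the response functions. For a continuous path $(q_t)$, let $\delta_t,\zeta_t\in\R^N$ solve
\[
\begin{aligned}
\delta''+\gamma\delta'+\nabla^2V(q_t)\delta&=0, & \delta_0&=0, & \delta'_0&=\one,\\
\zeta''+\gamma\zeta'+\Pi\nabla^2V(q_t)\zeta&=0, & \zeta_0&=\one, & \zeta'_0&=0.
\end{aligned}
\]
Set $\fy_t=\overline{\delta'_t}$, $\fg_t=\nabla G(q_t)\cdot\delta_t$ and $\fk_t=\nabla G(q_t)\cdot\zeta_t$. Differentiating the flows with respect to the initial condition gives
\begin{equation}\label{eq:tangent}
D_pP^\eta_t\bar p=\E[\fy_t],\qquad D_pP^\eta_tG=\E[\fg_t],\qquad D_qS_tG=\E[\fk_t],
\end{equation}
where each expectation is taken along the corresponding dynamics.

\begin{lemma}\label{lem:tangent}
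The functionals $\fy_t,\fg_t,\fk_t$ are bounded by $C\rme^{Ct}$. They are $C\rme^{Ct}N^{-1/2}$-Lipschitz for the distance $\sup_{s\leq t}|q_s-\tilde q_s|$. Consequently, the three functions in~\eqref{eq:tangent} are $C\rme^{Ct}N^{-1/2}$-Lipschitz for the Euclidean distance, and the first two differ from their values at $\eta=0$ by at most $C\rme^{Ct}|\eta|$.
\end{lemma}

\begin{proof}
By Gronwall's lemma, $\delta$, $\zeta$ and their derivatives are bounded in $\ell^\infty$ by $C\rme^{Ct}$. The matrix with entries $\sum_j\|\partial_i\partial_j\partial_lV\|_\infty$ has row and column sums at most $M$. Therefore, for any $b\in\R^N$,
\[
\left|\left(\nabla^2V(q)-\nabla^2V(\tilde q)\right)b\right|\leq M|b|_\infty|q-\tilde q|.
\]
Gronwall's lemma in $\ell^2$ then shows that $\delta_t,\delta'_t,\zeta_t$ are $C\rme^{Ct}$-Lipschitz in the path. Since $\nabla G=N^{-1}\nabla^2V\,\one$, we have $|\nabla G|\leq MN^{-1/2}$, and $\nabla G$ is $(M/N)$-Lipschitz. This gives the first two claims. The others follow by synchronous coupling.
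\end{proof}

Define
\[
y(t)=\nu(D_pP_t\bar p),\qquad g(t)=\nu(D_pP_tG),\qquad k(t)=\nuref(D_qS_tG).
\]
An integration by parts gives $y(t)=\beta N\nu(\bar p\,P_t\bar p)$, so that $|y(t)|\leq C\rme^{-\kappa t}$. Since $\cL\bar p=-\gamma\bar p-G$,
\begin{equation}\label{eq:yg}
y'=-\gamma y-g,\qquad y(0)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
\emph{Linear response at constant force.} Applying the invariance of $\mu_\eta$ to the function $\int_0^TP_t\bar p\,dt$ gives
\[
J(\eta)=\mu_\eta(P_T\bar p)+\eta\int_0^T\mu_\eta(D_pP_t\bar p)\,dt.
\]
The function $\bar p$ is $N^{-1/2}$-Lipschitz. By Lemmas~\ref{lem:langevin} and~\ref{lem:apriori}, the first term is at most $C|\eta|\rme^{-\kappa T}$ in absolute value. By Lemmas~\ref{lem:apriori} and~\ref{lem:tangent}, the integrand is $y(t)+\rO(|\eta|\rme^{Ct})$. Choosing $T$ to be a small multiple of $\log(1/|\eta|)$ proves the first bound in~\eqref{eq:unif_lin}, with $\alpha_N=\int_0^\infty y$.

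\smallskip
\emph{Linear response at constant flux.} In the same way,
\[
\mu_r^*(G)=\mu_r^*(S_TG)+r\int_0^T\mu_r^*(D_qS_tG)\,dt.
\]
The angle $\theta$ is uniform under $\mu_r^*$, and $\nuref(G)=\frac1{2\pi}\int_\T A'=0$. Hence
\[
|\mu_r^*(S_TG)|\leq CN^{-1/2}d(\mu_r^*S_T)\leq C|r|\rme^{-\kappa T}.
\]
The integrand is $k(t)+\rO(|r|\rme^{Ct})$. With $I(T)=\int_0^Tk$, we obtain
\[
\left|\frac{F(r)}r-\gamma-I(T)\right|\leq C\left(\rme^{-\kappa T}+|r|\rme^{CT}\right).
\]
Letting $r\to0$ and then $T\to\infty$ shows that $F(r)/r$ has a limit $\gamma+I_\infty$, and that
\begin{equation}\label{eq:Itail}
|I(T)-I_\infty|\leq C\rme^{-\kappa T}.
\end{equation}
The second bound in~\eqref{eq:unif_lin} follows by optimizing in $T$.

Integration by parts gives $\nuref(D_qf)=\beta N\nuref(\widetilde Gf)$. Since $S_t$ fixes functions of $\theta$, and these are orthogonal to $\widetilde G$, we get $k(t)=\beta N\nuref(\widetilde GS_t\widetilde G)$. This is~\eqref{eq:GK}. The integral of a stationary autocorrelation function is nonnegative, and~\eqref{eq:Itail} at $T=0$ gives $I_\infty\leq C$. Thus $c\leq\alpha_N^*\leq1/\gamma$.

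\smallskip
\emph{Comparison.} We prove an approximate memory equation, in the spirit of Mori~\cite{M65}. Let $\zeta^{(s)}$ and $\fk^{(s)}$ be defined as $\zeta$ and $\fk$, with initial conditions imposed at time $s$. Both $\delta_t$ and $\int_0^t\fy_s\zeta^{(s)}_t\,ds$ solve
\[
b''+\gamma b'+\Pi\nabla^2V(q_t)b=(\fy'+\gamma\fy)\one,\qquad b_0=0,\quad b_0'=\one.
\]
They are therefore equal, and $\fg_t=\int_0^t\fy_s\fk^{(s)}_t\,ds$ for every path.

We average this identity along the stationary equilibrium dynamics. Lemma~\ref{lem:tangent} and the Poincar\'e inequalities for $\nu$ and for the noise give $\var(\fy_s)\leq C\rme^{Cs}/N$. By stationarity, $\E[\fk^{(s)}_t]=\E[\fk_{t-s}]$.

To compare the last expectation with $k(t-s)$, couple the equilibrium dynamics with the solution of~\eqref{eq:nortonv} for $r=0$, started from $\nuref$ and driven by the same $W$. By Lemma~\ref{lem:fiber}, the initial conditions can be taken at distance $\rO(1)$ in $L^2$. The forces differ by $G(q_t)\one$, evaluated on the equilibrium path. This term is $\rO(1)$ in $L^2$, because $\nu(G)=0$ and $\nu(G^2)\leq C/N$ by the Poincar\'e inequality. The noises differ by $\sigma\overline W_t\one$, whose norm is that of a scalar Brownian motion. The two paths thus stay within $C\rme^{Ct}$ in $L^2$, and Lemma~\ref{lem:tangent} gives $\E[\fk_t]=k(t)+\rO(\rme^{Ct}N^{-1/2})$. Altogether,
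\[
g(t)=\int_0^ty(s)k(t-s)\,ds+\rO\left(\rme^{Ct}N^{-1/2}\right).
\]
Inserting this in~\eqref{eq:yg} and integrating over $[0,T]$,
\[
y(T)-1+\int_0^Ty(s)\left(\gamma+I(T-s)\right)ds=\rO\left(\rme^{CT}N^{-1/2}\right).
\]
The decay of $y$ and~\eqref{eq:Itail} now give
\[
\left|\frac{\alpha_N}{\alpha_N^*}-1\right|\leq C\left((1+T)\rme^{-\kappa T}+\rme^{CT}N^{-1/2}\right).
\]
We conclude by taking for $T$ a small multiple of $\log N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:langevin}}\label{sec:prooflangevin}

Let $b$ be the cubic polynomial with $(b_0,b'_0)=x'-x$ and $b_1=b_1'=0$. If $(q_t,p_t)$ starts from $x$, then $(q_t+b_t,p_t+b_t')$ starts from $x'$ and coincides with it at time~$1$. It solves the same equation with an additional adapted force of norm at most $C|x-x'|$. Part~(i) follows from Girsanov's theorem.

For~(ii), let $f_t$ be the density of $\fm P_t$ with respect to $\nu$. By approximation, we may assume that $f_0$ is smooth, positive and constant outside a compact set. Then $\partial_tf=\cL^*f$, where $\cL^*$ is the adjoint in $L^2(\nu)$, and
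\[
[\nabla_p,\cL^*]=-\nabla_q-\gamma\nabla_p,\qquad[\nabla_q,\cL^*]=\nabla^2V\,\nabla_p.
\]
Set $\vartheta=\min(t/4,1)$, $X=\nabla_p\log f$ and $Y=X+\vartheta\nabla_q\log f$. Since $(f,b)\mapsto|b|^2/f$ is convex, only the commutators and $\vartheta'$ can increase $\vartheta\,\nu(f|Y|^2)$. This gives
\[
\begin{aligned}
\frac d{dt}\,\vartheta\,\nu(f|Y|^2)
&\leq\nu\Big(f\big[\vartheta'|Y|^2-2(1-\vartheta')Y\cdot(Y-X)+2\vartheta Y\cdot(\vartheta\nabla^2V-\gamma)X\big]\Big)\\
&\leq\nu\left(f\left[-|Y|^2+C|X|^2\right]\right).
\end{aligned}
\]
The entropy has derivative $-(\gamma/\beta)\nu(f|X|^2)$. For $C_0$ large, the functional $C_0H(\fm P_t|\nu)+\vartheta\,\nu(f|Y|^2)$ therefore has derivative at most $-\nu(f[|X|^2+|Y|^2])$. By the logarithmic Sobolev inequality, it decays exponentially for $t\geq4$. Hence $H(\fm P_t|\nu)\leq C\rme^{-\kappa t}H(\fm|\nu)$.

Linearizing at $\nu$ gives the $L^2$ bound. Part~(i) and the convexity of $H$ give $H(\fm P_1|\nu)\leq C\,\cW(\fm,\nu)^2$. Talagrand's inequality then yields the Wasserstein bound for $t\geq1$, and synchronous coupling gives it for $t\leq1$.

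\section{Proof of Theorem~\ref{thm:nonlin}}\label{sec:proof2}

The proof relies on two lemmas, established in Secs.~\ref{sec:proofconc} and~\ref{sec:proofpassive}. The first says that, at small flux, macroscopic observables are close to their equilibrium values with overwhelming probability.

\begin{lemma}\label{lem:conc}
For $\ell,\delta>0$, there are $r_0,C',c'>0$ independent of $N$ with the following property. If $|r|\leq r_0$ and $\Phi$ is $\ell N^{-1/2}$-Lipschitz for the Euclidean distance, then
\[
\mu_r^*\left(|\Phi(q,v)-\nu(\Phi)|>\delta\right)\leq C'\rme^{-c'N}.
\]
\end{lemma}

The second expresses the stability of the feedback at equilibrium. We write $\hat g(\omega)=\int_0^\infty\rme^{-\ri\omega t}g(t)\,dt$.

\begin{lemma}\label{lem:passive}
There is $c_*>0$ independent of $N$ such that $|1-\hat g(\omega)|\geq c_*$ for all $\omega\in\R$.
\end{lemma}

Let $(q_t,p_t)_{t\in\R}$ be the stationary Norton process at flux $r=J(\eta)$. Lemma~\ref{lem:apriori} gives $|r|\leq C|\eta|$. The invariance of $\mu_\eta$, applied to $\bar p$, gives $\eta=\gamma r+\mu_\eta(G)$. Hence
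\[
\Delta_t:=\lambda(q_t)-\eta=G(q_t)-\mu_\eta(G),\qquad|\Delta_t|\leq2M.
\]
We first restore the noise removed by the constraint. Let $w_t$ be the stationary solution of $dw_t=-\gamma w_t\,dt+\sigma\,d\overline W_t$. It is independent of the Norton process and has variance $1/(\beta N)$. The process $\hat x_t=(q_t,\hat p_t)$, with $\hat p_t=p_t+w_t\one$, solves
\[
dq_t=(\hat p_t-w_t\one)\,dt,\qquad d\hat p_t=\left(-\nabla V(q_t)+(\eta+\Delta_t)\one-\gamma\hat p_t\right)dt+\sigma\,dW_t.
\]
This is~\eqref{eq:thevenin} with two additional drifts.

By mollification, we may assume that $\Phi$ is smooth with bounded derivatives. Apply It\^o's formula to $s\mapsto P^\eta_{-s}\Phi(\hat x_s)$ on $[-T,0]$, and let $T\to\infty$. Assumption~\ref{ass:mix} shows that $P^\eta_T\Phi(\hat x_{-T})\to\mu_\eta(\Phi)$ in $L^2$, so that
\begin{equation}\label{eq:rep}
\Phi(\hat x_0)-\mu_\eta(\Phi)=\int_0^\infty\Delta_{-t}\,(D_pP_t^\eta\Phi)(\hat x_{-t})\,dt+\mathcal R_\Phi,
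\end{equation}
where
\[
\mathcal R_\Phi=-\int_0^\infty w_{-t}\,(D_qP_t^\eta\Phi)(\hat x_{-t})\,dt+\sigma\int_{-\infty}^0\nabla_pP^\eta_{-s}\Phi(\hat x_s)\cdot dW_s.
\]
Each partial derivative of $P^\eta_t\Phi$ is at most $C\rme^{-\kappa t}\Lip(\Phi)$. Writing $\|\cdot\|_2$ for the norm of $L^2(\bP)$, we get $\|\mathcal R_\Phi\|_2\leq C\sqrt N\Lip(\Phi)$. We also have $|\Phi(\hat x_0)-\Phi(q_0,p_0)|\leq N|w_0|\Lip(\Phi)$. In view of~\eqref{eq:rep}, both claims of the theorem follow from
\begin{equation}\label{eq:goal}
\|\Delta_0\|_2\leq CN^{-1/2}.
\end{equation}

Take $\Phi=G$ in~\eqref{eq:rep}, and note that $\Lip(G)\leq\|V\|/N$. With $B_t=D_pP^\eta_tG$,
\begin{equation}\label{eq:closed}
\Delta_0=\int_0^\infty B_t(\hat x_{-t})\Delta_{-t}\,dt+\mathcal R_G,\qquad|B_t|\leq C\|V\|\rme^{-\kappa t}.
\end{equation}
Suppose first that $\|V\|$ is small. By Proposition~\ref{prop:weak} with $U=0$, the constants in~\eqref{eq:closed} depend only on $\beta$ and $\gamma$, for all $\eta\in\R$. The integral then has norm at most $\frac12\|\Delta_0\|_2$, and~\eqref{eq:goal} follows. This proves the last statement of the theorem.

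In the general case, we replace $B_t$ by $g(t)$. The stationary process $\Delta$ has a spectral measure $\varrho$ on $\R$, so Lemma~\ref{lem:passive} gives
\[
\Big\|\Delta_0-\int_0^\infty g(t)\Delta_{-t}\,dt\Big\|_2^2=\int|1-\hat g(\omega)|^2\,\varrho(d\omega)\geq c_*^2\|\Delta_0\|_2^2.
\]
Together with~\eqref{eq:closed} and stationarity, this yields
\begin{equation}\label{eq:absorb}
c_*\|\Delta_0\|_2\leq CN^{-1/2}+\int_0^\infty\big\|(B_t(\hat x_0)-g(t))\Delta_0\big\|_2\,dt.
\end{equation}
Both $B_t$ and $g(t)$ are bounded by $C\rme^{-\kappa t}$. Fix $T$ so that the times $t>T$ contribute at most $c_*\|\Delta_0\|_2/4$, and set $\delta=c_*/(4T)$.

By Lemma~\ref{lem:tangent}, there is $\ell$ depending on $T$ such that, for $t\leq T$, the function $B_t$ is $\ell N^{-1/2}$-Lipschitz and $|\nu(B_t)-g(t)|\leq\ell|\eta|$. In particular $|B_t(\hat x_0)-B_t(q_0,v_0)|\leq\ell(|r|+|w_0|)$. Lemma~\ref{lem:conc} and Chebyshev's inequality for $w_0$ then provide $\eta_*>0$, independent of $N$, such that
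\[
\bP\left(|B_t(\hat x_0)-g(t)|>\delta\right)\leq C/N\qquad\text{for }t\leq T\text{ and }|\eta|\leq\eta_*.
\]
Since $\Delta_0$ and $B_t$ are bounded, the times $t\leq T$ contribute at most $c_*\|\Delta_0\|_2/4+CN^{-1/2}$ to~\eqref{eq:absorb}. This gives~\eqref{eq:goal} and proves the theorem.

\subsection{Proof of Lemma~\ref{lem:conc}}\label{sec:proofconc}

We adapt Marton's conditioning argument~\cite{M96}. Write $\mu=\mu_r^*$ and $Q=S^r_\tau$, with $\tau$ as in Lemma~\ref{lem:apriori}. Let $E\subset\cX$ have measure $\mu(E)=\rme^{-\Theta}>0$. For the stationary process conditioned to be in $E$ at time $0$, the law at time $-n\tau$ is $\fm_n=f_n\mu$, where $f_n=\rme^\Theta Q^n1_E$. In particular $0\leq H(\fm_n|\mu)\leq\Theta$ and $\sup_nd(\fm_n)<\infty$.

The conditioned process goes from time $-n\tau$ to time $-(n-1)\tau$ with the kernel $f_{n-1}(x')Q(x,dx')/f_n(x)$. The entropy of this kernel relative to $Q(x,\cdot)$, averaged under $\fm_n$, equals
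\[
H(\fm_{n-1}|\mu)-H(\fm_n|\mu)\leq\Theta.
\]
Both kernels are carried by the same fiber. Moreover $Q(x,\cdot)$ satisfies Talagrand's inequality on that fiber, since it is a Lipschitz image of the Wiener measure. With~\eqref{eq:contraction}, we obtain
\[
d(\fm_{n-1})\leq d(\fm_nQ)+C\sqrt\Theta\leq\tfrac12d(\fm_n)+C|r|\sqrt N+C\sqrt\Theta.
\]
Iterating gives $\cW(\mu(\cdot\,|E),\nu)\leq C(1+|r|\sqrt N+\sqrt\Theta)$. For $E=\{\pm(\Phi-\nu(\Phi))>\delta\}$, it follows that
\[
\delta\leq C\ell\left(N^{-1/2}+|r|+\sqrt{\Theta/N}\right).
\]
Hence $\Theta\geq c'N$ when $|r|$ and $N^{-1/2}$ are small compared with $\delta/\ell$. The remaining values of $N$ are absorbed in $C'$.

\subsection{Proof of Lemma~\ref{lem:passive}}\label{sec:proofpassive}

Norms and adjoints are those of $L^2(\nu)$. Let $\varphi=\sqrt{\beta N}\,\bar p$ and $u=(\ri\omega-\cL)^{-1}\varphi$, so that $\hat y(\omega)=\nu(u\varphi)$. By~\eqref{eq:yg} and the energy identity for $\cL$,
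\begin{equation}\label{eq:passive}
1-\hat g(\omega)=(\gamma+\ri\omega)\hat y(\omega),\qquad\Re\hat y(\omega)=\frac\gamma\beta\|\nabla_pu\|^2.
\end{equation}
We bound $\|\nabla_pu\|$ from below with a test function. Let
\[
h_j(q)=\rme^{\beta V(q)}\int_\T\rme^{-\beta V}\,\frac{dq_j}{2\pi},\qquad\psi=\frac1{\sqrt N}\sum_jp_jh_j.
\]
Then $\nu(h_j)=1$ and $\partial_jh_j=\beta h_j\partial_jV$. Both $h_j$ and $|\nabla h_j|$ are bounded by $C$, because $|\partial_lh_j|\leq C\|\partial_j\partial_lV\|_\infty$ for $l\neq j$. With $\partial_{p_j}^*=-\partial_{p_j}+\beta p_j$, a direct computation gives
\[
(\ri\omega-\cL^*)\psi=\frac1{\beta\sqrt N}\sum_j\partial_{p_j}^*\left[(\gamma+\ri\omega)h_j+p\cdot\nabla h_j\right].
\]
Since $\|p\cdot\nabla h_j\|^2=\beta^{-1}\|\nabla h_j\|^2\leq C$, the Cauchy--Schwarz inequality yields
\[
\beta^{-1/2}=\nu(\varphi\psi)=\nu\left(u\,(\ri\omega-\cL^*)\psi\right)\leq C(1+|\omega|)\|\nabla_pu\|.
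\]
By~\eqref{eq:passive}, $|1-\hat g(\omega)|\geq c/(1+|\omega|)$.

For large frequencies, note that $g(t)=\beta N\nu(\bar p\,P_tG)$. Hence $g(0)=0$ and
\[
g'(t)=\beta N\nu\left((G-\gamma\bar p)P_tG\right)=\rO(\rme^{-\kappa t}),
\]
by Lemma~\ref{lem:langevin} and $\nu(G^2)\leq C/N$. Thus $|\hat g(\omega)|\leq C/|\omega|$, and the two bounds together prove the lemma.

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:proof3}

In this section all constants are universal, $\eps$ is small, $N\geq1/\eps$, and $u=(p-\one)/\eps$.

We start with~(i). The assumptions hold by Proposition~\ref{prop:weak}. The particles are independent, so it suffices to consider one of them. By the estimate~\eqref{eq:single} below, the corrector $\phi=\int_0^\infty(P^\eta_tp-J(\eta))\,dt$ is $C^1$ with bounded gradient. The invariance of $\mu_{\eta'}$ gives
\[
J(\eta')-J(\eta)=(\eta'-\eta)\,\mu_{\eta'}(\partial_p\phi),
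\]
so $J'(\eta)=\mu_\eta(\partial_p\phi)$. Moreover $\partial_p\phi=\lim_{t\to\infty}\E[\delta_t]$, where $\delta''+\delta'+\eps\cos(q_t)\delta=0$, $\delta_0=0$ and $\delta_0'=1$. With $b=\delta'+\delta/2$, this equation reads
\[
\delta'=-\tfrac12\delta+b,\qquad b'=-\tfrac12b+\left(\tfrac14-\eps\cos q_t\right)\delta.
\]
The system is cooperative for $\eps\leq1/4$, so $\partial_p\phi\geq0$. If $\partial_p\phi$ vanished identically, the Poisson equation for $\phi$ would read $-p\,\phi'(q)=p-J(\eta)$, which is impossible for a periodic $\phi$. By Girsanov's theorem $\mu_\eta$ has full support, and hence $J'(\eta)>0$.

Since $|J(\eta)-\eta|\leq\eps$, there is a unique solution $\eta=1+\eps s$ of $J(\eta)=1$, and $|s|\leq1$. Under $\mu_\eta$, we have $\E[u^2]\leq C$ and $s=\E[\sin q]$. Stationarity of $\rme^{\ri nq}$ gives $\E[(1+\eps u)\rme^{\ri nq}]=0$ for $n\neq0$. Thus $\E[\rme^{\ri nq}]=\rO(\eps)$, which gives the bound on $\mu_\eta(|Z|^2)$, and $s=-\eps\E[u\sin q]$. Stationarity of $u\rme^{\ri q}$ gives $(\ri-1)\E[u\rme^{\ri q}]=\ri/2+\rO(\eps)$. Hence $\E[u\sin q]=-1/4+\rO(\eps)$ and $s=\eps/4+\rO(\eps^2)$, which proves~(i).

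We turn to the Norton dynamics. Set $e_j=\rme^{\ri q_j}$, $S=\Im Z$ and $m=|u|^2/N$, so that $\lambda=1+\eps S$. In the variables $(q,u)$, the generator is $\cA=\cA_0+\eps\cA_1$, where
\[
\cA_0=\sum_j\Big(\partial_{q_j}+(S-\sin q_j-u_j)\partial_{u_j}\Big)+\frac1{16}\Pi:\nabla_u^2,\qquad\cA_1=\sum_ju_j\partial_{q_j}.
\]
Its carr\'e du champ is $\Gamma(f,f')=\frac1{16}\Pi\nabla_uf\cdot\Pi\nabla_uf'$, and we write $\Gamma(f)=\Gamma(f,f)$. In the steady state, $u$ is the sum of a vector with entries bounded by $2$ and a centered Gaussian vector with covariance $\Pi/16$. Therefore
\begin{equation}\label{eq:m}
\E[m]\leq C,\qquad\bP(m>1/\eps)\leq\rme^{-N}.
\end{equation}

We remove the fast oscillations by introducing the corrected phases
\[
\xi_j=q_j+\eps(u_j-\cos q_j)+\eps^2b_j,\qquad b_j=-\Im\frac{u_je_j-(e_j-Z)e_j/4}{\ri-1}.
\]
We have $\cA_0(u_j-\cos q_j)=S-u_j$ and $\cA_1(u_j-\cos q_j)=\Im(u_je_j)$. Denoting complex conjugates by a star, we also have
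\[
\cA_0\Big[u_je_j-\tfrac14(e_j-Z)e_j\Big]=(\ri-1)u_je_j+\tfrac\ri2\left(Z^*e_j-1\right).
\]
It follows that
\begin{equation}\label{eq:xi}
\cA\xi_j=\Omega-\frac{\eps^2}4\Im\left((1-\ri)Z^*e_j\right)+\eps^3\cA_1b_j,\qquad\Omega=1+\eps S-\frac{\eps^2}4,
\end{equation}
with $N^{-1}\sum_j|\cA_1b_j|\leq C(1+m)$.

The difference $\xi_j-q_j$ is a function on the state space, so the mean over $j$ of~\eqref{eq:xi} has expectation $\E[\bar p]=1$. This gives
\[
\eps\E[S]=\frac{\eps^2}4\left(1-\E|Z|^2\right)+\rO(\eps^3),
\]
which is the formula for $F(1)$.

It remains to show that $|Z|$ is not small. For a constant $B$ to be chosen, define
\[
z_n=\frac1N\sum_j\rme^{\ri n\xi_j},\quad\rho=\sqrt{|z_1|^2+N^{-2}},\quad Y=|z_2|^2,\quad\chi=\rho\,\rme^{-Y}-\sqrt\eps\,Y-B\eps^3m.
\]
Let $\iota$ be the indicator function of $\{N|z_1|\leq1\}$. The following lemma is proven in Sec.~\ref{sec:proofdrift}.

\begin{lemma}\label{lem:drift}
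There are $B>0$ and $C_1\geq c_1>0$ such that
\begin{align}
\eps^{-2}\cA\chi&\geq c_1\left(\rho+\sqrt\eps\,Y+\eps m+\iota\right)-C_1(\rho^2+\eps),\label{eq:drift}\\
\eps^{-2}N\Gamma(\chi)&\leq C_1(1+\eps^4m).\label{eq:gammaup}
\end{align}
Moreover, for each fixed $L$ and all small $\eps$,
\begin{equation}\label{eq:gammalow}
\eps^{-2}N\Gamma(\chi)\geq c\qquad\text{whenever}\quad\rho+\sqrt\eps\,Y+\eps m+\iota\leq L\eps.
\end{equation}
\end{lemma}

The drift~\eqref{eq:drift} pushes the system away from the incoherent state, except in a small neighborhood of it. There the noise is nondegenerate by~\eqref{eq:gammalow}. We combine the two effects in one test function.

Let $a=c_1/(4C_1)$ and $s_0=\eps/a$. Define $h$ by $h(0)=0$ and by requiring $h'$ to equal $1$ for $s\leq s_0$, to equal $-as$ for $s\geq2s_0$, and to be affine in between. Let $\Psi(s)=\int_{-\infty}^s\rme^{Nh}$, which is bounded together with its first two derivatives. Stationarity of $\Psi(\chi)$ reads
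\begin{equation}\label{eq:stat}
\E\left[\rme^{Nh(\chi)}\cD\right]=0,\qquad\cD=\eps^{-2}\left(\cA\chi+Nh'(\chi)\Gamma(\chi)\right).
\end{equation}
Since $\chi\leq\rho\leq2$, we have $h'(\chi)\geq-a\rho$. By~\eqref{eq:drift} and~\eqref{eq:gammaup},
\begin{equation}\label{eq:D}
\cD\geq\frac{c_1}2\left(\rho+\sqrt\eps\,Y+\eps m+\iota\right)+C_1\rho\,(a-\rho)-C_1\eps.
\end{equation}

Suppose first that $\rho\leq a$. Then~\eqref{eq:D} gives $\cD\geq C_1\eps$, unless the condition in~\eqref{eq:gammalow} holds with $L=1/a$. In that case $\chi\leq\rho\leq s_0$, so $h'(\chi)=1$, and~\eqref{eq:drift} and~\eqref{eq:gammalow} give $\cD\geq c-C\eps\geq C_1\eps$. Thus $\cD\geq C_1\eps$ on all of $\{\rho\leq a\}$.

Suppose next that $\rho>a$. Then $\cD\geq-C$, and $\cD<0$ forces $m\leq C/\eps$. This in turn implies $\chi\geq a/\rme-\sqrt\eps-C\eps^2\geq a/3$, and therefore $h(\chi)\leq C\eps-a^3/18\leq-a^3/20$.

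Finally, on the set $E=\{\rho\leq a/6,\ m\leq1/\eps\}$ we have $-2\sqrt\eps\leq\chi\leq a/6$, so that $h(\chi)\geq-a^3/72$. Inserting these three bounds in~\eqref{eq:stat},
\[
C_1\eps\,\rme^{-Na^3/72}\,\bP(E)\leq C\rme^{-Na^3/20}.
\]
If $m\leq1/\eps$ and $\rho>a/6$, then $|Z-z_1|\leq C\eps(1+\sqrt m)\leq C\sqrt\eps$, and hence $|Z|\geq a/7$. Together with~\eqref{eq:m}, this proves~(ii).

For large $N$ we thus have $\E|Z|^2\geq c$, which gives $\eta-F(1)\geq c\eps^2$. Stationarity of $Z^2$ gives $\E[Z^2]=\rO(\eps)$, so $\E[S^2]=\frac12\E|Z|^2+\rO(\eps)$. Since $\E[S]=\rO(\eps)$, we conclude that $\var(\lambda)=\eps^2\var(S)\geq c\eps^2$.

\subsection{Proof of Lemma~\ref{lem:drift}}\label{sec:proofdrift}

The phase $\xi_j$ depends on $u$ only through $u_j$, and $\partial_{u_j}\xi_j=\eps(1+\eps s_j)$ with $|s_j|\leq1$. Hence $\Gamma(\xi_j)=\eps^2/16+\rO(\eps^3)$. We also have $|\rme^{\ri\xi_j}-e_j|\leq C\eps(1+|u_j|)$. From~\eqref{eq:xi}, up to errors $\rO(\eps^3(1+m))$,
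\[
\begin{aligned}
\cA z_1&=\ri\Omega z_1+\frac{\eps^2}8\left((1+\ri)z_1-(1-\ri)z_1^*z_2\right)-\frac{\eps^2}{16}z_1,\\
\cA z_2&=2\ri\Omega z_2+\frac{\eps^2}4\left((1+\ri)z_1^2-(1-\ri)z_1^*z_3\right)-\frac{\eps^2}4z_2.
\end{aligned}
\]
The terms containing the real quantity $\Omega$ do not affect $|z_1|$ and $|z_2|$. Furthermore,
\[
\partial_{u_j}z_n=\frac{\ri n\eps}N(1+\eps s_j)\rme^{\ri n\xi_j},\qquad\Gamma(z_1,z_1^*)=\frac{\eps^2}{16N}\left(1-|z_1|^2+\rO(\eps)\right).
\]
In particular $\Gamma(\rho)$ and $\Gamma(Y)$ are $\rO(\eps^2/N)$, hence $\rO(\eps^3)$. Since $\Gamma(m)\leq m/(4N)$, this proves~\eqref{eq:gammaup}.

As a function of $z_1\in\R^2$, $\rho$ has Hessian at least $N^{-2}\rho^{-3}$. The second-order term in $\cA\rho$ is therefore nonnegative, and it is at least $c\eps^2$ when $\iota=1$. Using also $0\leq\rho-|z_1|^2/\rho\leq1/N\leq\eps$, we obtain
\[
\begin{aligned}
\eps^{-2}\cA\rho&\geq\rho\Big(\frac1{16}-\frac{\sqrt2}8\sqrt Y\Big)+c\,\iota-C\eps(1+m),\\
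\eps^{-2}\cA Y&\leq-\frac Y2+\sqrt2\,\rho+C\eps(1+m).
\end{aligned}
\]
Now $\cA(\rho\rme^{-Y})=\rme^{-Y}\left(\cA\rho-\rho\cA Y+\rho\Gamma(Y)-2\Gamma(\rho,Y)\right)$, and $\frac1{16}-\frac{\sqrt2}8\sqrt Y+\frac Y2\geq\frac3{64}$. Since $Y\leq1$,
\[
\eps^{-2}\cA\left(\rho\rme^{-Y}-\sqrt\eps\,Y\right)\geq\Big(\frac3{64\rme}-\sqrt{2\eps}\Big)\rho+\frac{\sqrt\eps}2Y+c\,\iota-\sqrt2\,\rho^2-C\eps(1+m).
\]
Finally $\cA m\leq5-m$. Choosing $B$ larger than the last constant $C$ gives~\eqref{eq:drift}.

Under the condition in~\eqref{eq:gammalow}, we have $\iota=0$, $\rho\leq L\eps$, $Y\leq L\sqrt\eps$ and $m\leq L$. In particular $|z_1|^2\geq\rho^2/2$. We compute
\[
\partial_{u_j}\rho=-\frac\eps{N\rho}(1+\eps s_j)\Im\left(z_1^*\rme^{\ri\xi_j}\right).
\]
The vector with entries $\Im(z_1^*\rme^{\ri\xi_j})$ has sum zero, and its mean square is at least $|z_1|^2(1-\sqrt Y)/2$. Hence $|\Pi\nabla_u\rho|\geq c\eps N^{-1/2}$. On the other hand,
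\[
\nabla_u\chi-\rme^{-Y}\nabla_u\rho=-\left(\rho\rme^{-Y}+\sqrt\eps\right)\nabla_uY-B\eps^3\nabla_um
\]
has norm $\rO(\eps^{3/2}N^{-1/2})$ for fixed $L$. This proves~\eqref{eq:gammalow}.

\section{Proof of Proposition~\ref{prop:weak}}\label{sec:proofprop}

Here the constants may depend on $U$, and we assume $\|\Vint\|\leq1$. For Assumption~\ref{ass:lsi}, we use the criterion of Otto and Reznikoff~\cite{OR07}. It states that a measure $\rme^{-\mathcal H}$ on $\R^N$ satisfies a logarithmic Sobolev inequality with constant independent of $N$, provided that its single-site conditional measures do so uniformly and that $\max_i\sum_{j\neq i}\|\partial_i\partial_j\mathcal H\|_\infty$ is small enough.

Apply it to $\rme^{-\beta V}\prod_i\varpi(q_i)$, where $\varpi$ is the standard Gaussian density divided by its $2\pi$-periodization. The conditional measures are bounded perturbations of a Gaussian, and the mixed derivatives are those of $\beta\Vint$. The image of this measure on $\T^N$ is the Gibbs measure, which therefore inherits the inequality.

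For Assumption~\ref{ass:mix}, we first consider the semigroup $Q_t$ of one particle subject to the force $\eta-U'$. We show that, uniformly in $\eta$,
\begin{equation}\label{eq:single}
\Lip(Q_tf)\leq C\rme^{-\kappa t}\Lip(f).
\end{equation}
We follow the proof of Harris' theorem in~\cite{HM11}. The velocity at time $1$ is the sum of $\rme^{-\gamma}p+\eta(1-\rme^{-\gamma})/\gamma$, a bounded term and a fixed Gaussian. Any coupling of two initial conditions thus satisfies $\E|p_1-p_1'|\leq\rme^{-\gamma}|p-p'|+C_0$.

Let $L=2C_0/(1-\rme^{-\gamma})$. By Lemma~\ref{lem:langevin}(i), there is $c_0>0$ such that a maximal coupling succeeds with probability at least $c_0$ when $|p-p'|\leq L$. For $x\neq x'$, set $D(x,x')=1+b|p-p'|$ with $b=c_0/(2C_0)$, and set $D(x,x)=0$. Under a maximal coupling,
\[
\E D(x_1,x_1')\leq\begin{cases}1-c_0/2+\rme^{-\gamma}b|p-p'|&\text{if }|p-p'|\leq L,\\[2pt]1+\frac12(1+\rme^{-\gamma})b|p-p'|&\text{otherwise.}\end{cases}
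\]
In both cases this is at most $(1-c)D(x,x')$. So $Q_1$ is a strict contraction for the Lipschitz seminorm $[\,\cdot\,]$ associated with $D$, and clearly $[f]\leq C\Lip(f)$.

Conversely, the variance of $f$ under $Q_1(x,\cdot)$ is at most $C[f]^2$. The $\chi^2$ bound of Lemma~\ref{lem:langevin}(i) and the Cauchy--Schwarz inequality give $\Lip(Q_1f)\leq C[f]$. This proves~\eqref{eq:single} at integer times, and synchronous coupling extends it to all times.

Now fix $T$ such that $\Lip(Q_Tf)\leq\Lip(f)/4$, and let $\Lip(\Phi)\leq1$. Fix a site $i$ and a unit vector $e\in\R^2$. Then
\[
e\cdot\nabla_iP_T^\eta\Phi=\E\sum_j\nabla_j\Phi(x_T)\cdot\Xi_j(T),
\]
where $\Xi$ solves the linearized equation, starting from $e$ at site $i$ and from $0$ elsewhere. Let $\Xi^0$ solve the linearized one-particle equation along the path of $q_i$, starting from $e$. By Gronwall's lemma in $\ell^1$,
\[
e\cdot\nabla_iP_T^\eta\Phi=\E\left[\nabla_i\Phi(x_T)\cdot\Xi^0(T)\right]+\rO(\|\Vint\|).
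\]
The quantity inside the expectation is a bounded functional of the path.

Replace $\Vint$ by its value at $q_i=0$. This changes the force by a vector of Euclidean norm at most $(1+\pi)\|\Vint\|$. By Girsanov's theorem and Pinsker's inequality, the law of the path on $[0,T]$ changes by $\rO(\|\Vint\|)$ in total variation.

In the modified dynamics, particle $i$ is independent of the others. Conditionally on them, the expectation above is the derivative in the direction $e$ of $Q_T$ applied to a $1$-Lipschitz function, so it is at most $1/4$. Therefore
\[
\Lip(P^\eta_T\Phi)\leq\tfrac14+C\|\Vint\|\leq\tfrac12
\]
when $\|\Vint\|$ is small enough, uniformly in $N$ and $\eta$. Iterating this bound, and using Gronwall's lemma in $\ell^1$ for times shorter than $T$, gives Assumption~\ref{ass:mix}.

\end{document}
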